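\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\GZip}{G\text{-}\mathtt{Zip}}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\IW}{{}^I W}
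\newcommand{\sn}{\mathrm{sn}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title{Automorphic vector bundles on zip strata:\\ global sections and higher cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imai and Koskivirta expressed the global sections of an automorphic vector bundle on the stack of $G$-zips through Brylinski--Kostant filtrations. We extend their formula to the normalization of every closed zip stratum and to all representations of the zip group. We then compute the sections on the seminormalization of any locally closed substack, and show that seminormalizing is necessary. Finally, we prove that $H^1$ of every vector bundle on the stack of $G$-zips is finite-dimensional, whereas for a noncentral cocharacter the structure sheaf has infinite-dimensional $H^i$ for every $i\geq 2$.
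\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group over $\FF_q$, and let $\mu$ be a cocharacter of $G$ over $k=\overline{\FF}_q$. The stack of $G$-zips of Pink--Wedhorn--Ziegler is a quotient $\GZip^\mu=[E\backslash G]$, where the zip group $E$ is a subgroup of a product $P\times Q$ of two parabolic subgroups (\cite{PWZ}). It has finitely many points, the zip strata $\Xc^w$, indexed by a subset $\IW$ of the Weyl group. We label them so that $\Xc^w$ has codimension $\ell(w)$, and write $A_w\subset E$ for the corresponding stabilizer. The good reduction of a Hodge-type Shimura variety maps smoothly onto $\GZip^\mu$, and the zip strata pull back to the Ekedahl--Oort strata (see \cite[\S2.5]{IK}).

A representation $(V,\rho)$ of $E$ defines a vector bundle $\Vc(\rho)$ on $\GZip^\mu$, called automorphic if $\rho$ factors through $P$. Extending \cite{Ko2}, Imai and Koskivirta described the global sections of an automorphic vector bundle as the intersection of $V^{A_1}$ with certain Brylinski--Kostant filtrations (\cite[Theorem 3.4.1]{IK}). Their formula underlies later work on weight cones and Cox rings (\cite{IK2}, \cite{Ko4}). They suggest in their introduction that the smaller strata might be treated as well. Sections on these strata are of interest because they pull back to Hecke-equivariant sections on Ekedahl--Oort strata. The results we know of in this direction concern line bundles on strata or on their flag spaces, such as the Hasse invariants of \cite{GK1} and the Hilbert--Blumenthal case in \cite{Ko3}. One difficulty is that closed strata are often not normal (\cite{Ko1}, \cite{KLR}, \cite{KL}).

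Our first result gives the formula for all strata. To $w\in\IW$ we attach a set $\Delta_w$ of positive roots. To each $\alpha\in\Delta_w$ we attach a rational cocharacter $\delta$, a rational number $r$, and explicit operators $N^{(j)}$ on $V$. They define a subspace
\[
\Fil_{w,\alpha}V=\Bigl\{f\in V \Bigm| N^{(j)}f\in\bigoplus_{\langle\chi,\delta\rangle\geq jr}V_\chi\ \text{ for all }j\Bigr\}.
\]

\begin{thm1}[Theorem \ref{thm-main}]
Let $\widetilde\Xc^w$ be the normalization of the closure of $\Xc^w$. For all $(G,\mu)$, all $w\in\IW$ and all $(V,\rho)\in\Rep(E)$, we have
\[
H^0(\widetilde\Xc^w,\Vc(\rho))=V^{A_w}\cap\bigcap_{\alpha\in\Delta_w}\Fil_{w,\alpha}V.
\]
\end{thm1}

The main theorem of \cite{IK} is the case $w=1$, $\rho\in\Rep(P)$. We next glue the strata together. Each $\alpha\in\Delta_w$ determines a stratum $\Xc^{w_\alpha}$ of codimension one in the closure of $\Xc^w$, an element $e_{w,\alpha}\in E(k)$, and an explicit linear map $\spe_{w,\alpha}\colon\Fil_{w,\alpha}V\to V$.

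\begin{thm2}[Theorem \ref{thm-glue}]
Let $\Yc=\bigcup_{w\in\Gamma}\Xc^w$ be a reduced locally closed substack of $\GZip^\mu$, and let $\Yc^{\sn}$ be its seminormalization. Then $H^0(\Yc^{\sn},\Vc(\rho))$ is the space of families $(f_w)\in\prod_{w\in\Gamma}V^{A_w}$ such that
\[
f_w\in\Fil_{w,\alpha}V\quad\text{and}\quad\spe_{w,\alpha}(f_w)=\rho(e_{w,\alpha})f_{w_\alpha}
\]
for all $w\in\Gamma$ and $\alpha\in\Delta_w$ with $w_\alpha\in\Gamma$.
\end{thm2}

One would like to have this formula on $\Yc$ itself. It is false there, already for a line bundle on the non-ordinary locus for $\mathrm U(2,1)$ (\S\ref{sec-U21}).

Our last result concerns higher cohomology. The formula of \cite{IK} places $H^0$ inside the finite-dimensional space $V$. We determine exactly in which degrees finiteness persists. For $\rho\in\Rep(P)$, the cocharacter $\mu$ induces a $\ZZ$-grading on cohomology (\S\ref{sec-grading}).

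\begin{thm3}[Theorems \ref{thm-H1}, \ref{thm-inf} and \ref{thm-graded}]\
\begin{enumerate}
\item[(1)] For every vector bundle $\Fc$ on $\GZip^\mu$, the space $H^1(\GZip^\mu,\Fc)$ is finite-dimensional.
\item[(2)] If $\mu$ is not central, then $H^i(\GZip^\mu,\Oc)$ is infinite-dimensional for every $i\geq2$.
\item[(3)] Assume that $\langle\gamma,\mu\rangle\leq q-1$ for all roots $\gamma$. For all $\Yc$ as above, all $\rho\in\Rep(P)$ and all $i$, the graded pieces $H^i(\Yc,\Vc(\rho))_n$ are finite-dimensional, and vanish for $n\gg0$.
\end{enumerate}
\end{thm3}

The assumption in (3) holds for every $q$ when $\mu$ is minuscule, hence in all cases coming from Shimura varieties. We do not obtain a closed formula for $H^i$ with $i\geq1$, apart from the example in \S\ref{sec-SL2}.

The method of testing regularity on curves comes from \cite{Ko2} and \cite{IK}, and the covering of a closed stratum by a Schubert variety comes from \cite{PWZ}, \cite{GK1} and \cite{Ko1}. We construct test curves at every stratum and show that they meet all boundary divisors of the normalization. When $P$ is a Borel subgroup, the strata are Bruhat cells and Theorem 1 is closely related to the presentation of Demazure modules (cf.\ \cite{Po}). The shape of Theorem 2 recalls the moment graphs of \cite{GKM}. In Theorem 3, we bound local cohomology by its weights, as Teleman does in \cite{Te}; see also \cite[\S3.3]{KP}.

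\section{Vector bundles on zip strata}

\subsection{Notation}

We follow the conventions of \cite{IK}. Let $p$ be the characteristic of $k$. We write $G$ also for $G_k$, and $\varphi\colon G\to G$ for the $q$-th power Frobenius. Fix a Borel pair $(B,T)$ defined over $\FF_q$, with opposite Borel subgroup $B^+=TU^+$. The positive roots $\Phi^+\subset\Phi$ are those of $B^+$, and $\Delta$ is the set of simple roots. After conjugation, $\mu$ is a dominant cocharacter of $T$.
\begin{itemize}
\item $\sigma$ is the action of Frobenius on the root datum. Thus $\varphi(U_\gamma)=U_{\sigma\gamma}$ for the root groups, and $\varphi\circ\delta=q\sigma\delta$ for $\delta\in X_*(T)$.
\item $u_\gamma\colon\Ga\to U_\gamma$ is a realization of $\Phi$, and $\phi_\gamma\colon\mathrm{SL}_2\to G$ are the associated homomorphisms.
\item $L$ is the centralizer of $\mu$, with roots $\Phi_L$ and simple roots $I$. Put $U_L^+=U^+\cap L$ and $\Phi^P=\Phi^+\setminus\Phi_L$.
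\item $U_P$ (resp.\ $U_P^+$) is generated by the $U_{-\gamma}$ (resp.\ $U_\gamma$) for $\gamma\in\Phi^P$. Put $P=LU_P$, $M=\varphi(L)$, $U_Q=\varphi(U_P^+)$ and $Q=MU_Q$. The roots of $M$ are $\Phi_M=\sigma\Phi_L$.
\item $W$ and $W_I$ are the Weyl groups of $G$ and $L$, with longest elements $w_0$ and $w_{0,I}$. Fix representatives $\dot w$, and put $\IW=\{w\in W\mid w^{-1}\Phi_L^+\subset\Phi^+\}$.
\end{itemize}
Write $x\mapsto\overline x$ for the projections $P\to L$ and $Q\to M$. The zip group
\[
E=\{(x,y)\in P\times Q\mid\varphi(\overline x)=\overline y\}
\]
acts on $G$ by $(x,y)\cdot g=xgy^{-1}$. We embed $L$ in $E$ by $x\mapsto(x,\varphi(x))$, so that $E=(U_P\times U_Q)\rtimes L$. Let $\Rep(E)$ be the category of finite-dimensional representations of $E$. It contains $\Rep(P)$ via the first projection. For $V\in\Rep(E)$, write $V=\bigoplus_\chi V_\chi$ for the weight decomposition under $T\subset E$, and $\pr_\chi$ for the projection to $V_\chi$.

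\subsection{Zip strata}

For $w\in\IW$, put $G^w=E\cdot\dot w$ and $\Xc^w=[E\backslash G^w]$. The $G^w$ are the distinct $E$-orbits in $G$, and $G^w$ has codimension $\ell(w)$. This is \cite[Theorem 7.5]{PWZ}: our $G^w$ is the orbit denoted by $G_{w_{0,I}ww_0}$ in \cite[\S2.2.4]{IK}. Let $A_w\subset E$ be the scheme-theoretic stabilizer of $\dot w$. The group $A_1$ is the finite group scheme $L_\varphi$ of \cite{IK}.

For an $E$-variety $Y$, a section of $\Vc(\rho)$ on $[E\backslash Y]$ is an $E$-equivariant regular map $Y\to V$. Since $G^w\simeq E/A_w$, evaluation at $\dot w$ gives
\begin{equation}\label{eq-orbit}
H^0(\Xc^w,\Vc(\rho))=V^{A_w}.
\end{equation}
Locally closed subsets carry the reduced structure. Let $\widetilde G^w$ be the normalization of $\overline{G^w}$, and put $\widetilde\Xc^w=[E\backslash\widetilde G^w]$. The group $E$ has finitely many orbits in $\widetilde G^w$, and the open one is $G^w$.

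\subsection{Bruhat cells}

Put $U'=U_L^+U_P$ and $B'=TU'=\dot w_{0,I}B\dot w_{0,I}^{-1}$. Then $E'=E\cap(B'\times B^+)$ is a Borel subgroup of $E$, of codimension $\ell(w_{0,I})$. Let $E'_{\mathrm u}$ be its unipotent radical. For $v\in W$, the cell $C_v=B'\dot vB^+$ is stable under $E'$ and has codimension $\ell(w_{0,I}v)$. One has $C_{v'}\subset\overline C_v$ if and only if $w_{0,I}v'\geq w_{0,I}v$. For $w\in\IW$, put
\[
\Phi_w=\{\alpha\in\Phi^+\mid w\alpha\in\Phi^P\}.
\]

\begin{lemma}\label{lem-cell}
Let $v\in W$ and $w\in\IW$.
\begin{enumerate}
\item[(1)] If $E'$ has a dense orbit in $C_v$, then it acts transitively on $C_v$.
\item[(2)] One has $C_w=E'\cdot\dot w$ and $(A_w^\circ)_{\mathrm{red}}\subset E'_{\mathrm u}$.
\item[(3)] Every irreducible component of $\overline C_w\setminus C_w$ has codimension one in $\overline C_w$, and equals $\overline C_{ws_\alpha}$ for some $\alpha\in\Phi_w$.
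\end{enumerate}
\end{lemma}

\begin{proof}
Consider the map $C_v=U'T\dot vU^+\to T$. The group $E'_{\mathrm u}$ preserves its fibers. By Lang's theorem, $T\subset E'$ permutes them transitively with finite stabilizers. Hence an $E'$-orbit meets the affine space $U'\dot vU^+$ in a nonempty finite union of $E'_{\mathrm u}$-orbits. This union is closed, because orbits of unipotent groups on affine varieties are closed. For a dense orbit it is also open. This proves (1).

We have $\dim E'\cdot\dot w\geq\dim G^w-\ell(w_{0,I})=\dim C_w$, so $C_w=E'\cdot\dot w$ by (1). It follows that $\dim(A_w\cap E')=\dim A_w$. Since $A_w\cap E'$ has finite image in $T$, we obtain (2).

The components in (3) correspond to the elements $w_{0,I}ws_\alpha$ covering $w_{0,I}w$ in the Bruhat order, with $\alpha\in\Phi^+$. For these, $w_{0,I}w\alpha$ is positive, so $w\alpha\in\Phi^P\cup(-\Phi_L^+)$. The second possibility is excluded because $w\in\IW$.
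\end{proof}

Put $Z_w=E\times^{E'}\overline C_w$. The action map $Z_w\to\overline{G^w}$ is proper and surjective, and both varieties have the same dimension. Schubert varieties are normal (\cite{RR}), hence so is $Z_w$. We obtain a proper surjective equivariant map
\[
\pi\colon Z_w\longrightarrow\widetilde G^w.
\]
We regard $\overline C_w$ as a closed subvariety of $Z_w$.

\section{The space of global sections $H^0(\widetilde\Xc^w,\Vc(\rho))$}

\subsection{Test curves}

Fix $w\in\IW$ and $\alpha\in\Phi_w$. Define $c_{w,\alpha}\colon\mathbb A^1\to G$ by
\[
c_{w,\alpha}(t)=\dot w\,\phi_\alpha\begin{pmatrix}t&1\\-1&0\end{pmatrix}.
\]
For $t\neq0$, a computation in $\mathrm{SL}_2$ gives
\begin{equation}\label{eq-c}
c_{w,\alpha}(t)=\dot w\,u_{-\alpha}(-t^{-1})\,u_\alpha(t)\,\alpha^\vee(t).
\end{equation}
This element lies in $C_w$, since $U_{-w\alpha}\subset U_P$. Thus $c_{w,\alpha}$ maps into $\overline C_w$ and lifts to the curve $\widetilde c_{w,\alpha}=\pi\circ c_{w,\alpha}$ in $\widetilde G^w$. The point $c_{w,\alpha}(0)$ is a representative of $ws_\alpha$. Write
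\[
c_{w,\alpha}(0)=e_{w,\alpha}\cdot\dot w_\alpha\qquad\text{with }w_\alpha\in\IW,\ e_{w,\alpha}\in E(k),
\]
and put $\Delta_w=\{\alpha\in\Phi_w\mid\ell(w_\alpha)=\ell(w)+1\}$.

We now express $c_{w,\alpha}(t)$ as a translate of $\dot w$. Define
\[
\delta=\delta_{w,\alpha}=(1-qw\sigma)^{-1}(w\alpha^\vee)\in X_*(T)_\QQ,\qquad r=r_{w,\alpha}=1-\langle w\alpha,\delta\rangle,
\]
and $\alpha_i=(w^{-1}\sigma^{-1})^i\alpha$ for $i\geq0$.

\begin{lemma}\label{lem-chain}
There is a smallest $m\geq0$ such that $\alpha_m\notin\Phi_M$. The roots $\alpha_0,\dots,\alpha_m$ are positive, and $r\neq0$.
\end{lemma}

\begin{proof}
We have $\alpha_i=\alpha$ for some $i\geq1$, and then $\alpha_{i-1}=\sigma w\alpha\notin\Phi_M$. So $m$ exists. If $\alpha_i\in\Phi_M^+$, then $\alpha_{i+1}\in w^{-1}\Phi_L^+\subset\Phi^+$. Finally, $1-qw\sigma$ is congruent to the identity modulo $p$. Hence $\delta$ is $p$-integral and congruent to $w\alpha^\vee$, so $r\equiv-1\bmod p$.
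\end{proof}

Let $s$ be an indeterminate. The group algebra $k[s^\QQ]$ is perfect, so $\varphi$ is bijective on $G(k[s^\QQ])$. Put $x_0=\dot wu_{-\alpha}(-s^{-1})\dot w^{-1}$ and $y_0=u_\alpha(-s)$. For $1\leq i\leq m$, put
\[
x_i=\varphi^{-1}(y_{i-1})\in U_{w\alpha_i},\qquad y_i=\dot w^{-1}x_i\dot w\in U_{\alpha_i}.
\]
Then $x_0\in U_P$, $x_1,\dots,x_m\in L$ and $y_m\in U_Q$. Therefore
\[
n(s)=(x_0x_1\cdots x_m,\ y_0y_1\cdots y_m)
\]
is a point of $E$.

\begin{proposition}\label{prop-curve}
One has $c_{w,\alpha}(t)=\bigl(\delta(t)\,n(t^r)\bigr)\cdot\dot w$ in $G(k[t^\QQ])$.
\end{proposition}

\begin{proof}
Since $x_1\cdots x_m\dot w=\dot wy_1\cdots y_m$, we have
\[
n(s)\cdot\dot w=x_0\dot wy_0^{-1}=\dot w\,u_{-\alpha}(-s^{-1})u_\alpha(s).
\]
Put $\epsilon=w^{-1}\delta$. Then $\varphi\circ\delta=\epsilon-\alpha^\vee$ and $\langle\alpha,\epsilon\rangle=1-r$. Hence
\[
\bigl(\delta(t)n(t^r)\bigr)\cdot\dot w=\dot w\,\epsilon(t)\,u_{-\alpha}(-t^{-r})u_\alpha(t^r)\,\epsilon(t)^{-1}\alpha^\vee(t),
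\]
which is the right-hand side of \eqref{eq-c}.
\end{proof}

\begin{proposition}\label{prop-div}
Every $E$-orbit $D$ of codimension one in $\widetilde G^w$ contains $\widetilde c_{w,\alpha}(0)$ for some $\alpha\in\Delta_w$.
\end{proposition}

\begin{proof}
The surjection $\pi$ maps $E\times^{E'}C_w$ to $G^w$. By Lemma \ref{lem-cell}(3), there is $v=ws_\alpha$ with $\alpha\in\Phi_w$ such that $E\times^{E'}\overline C_v$ has dimension $\dim D$ and maps onto $\overline D$. Choose a point of $E\times^{E'}C_v$ above $D$. Its orbit has dimension at least $\dim D$, so it is dense. Thus $E'$ has a dense orbit in $C_v$. By Lemma \ref{lem-cell}(1), $C_v$ is a single orbit, and $\pi(C_v)\subset D$. In particular $\widetilde c_{w,\alpha}(0)\in D$. As $D$ is finite over $G^{w_\alpha}$, we have $\alpha\in\Delta_w$.
\end{proof}

\subsection{Brylinski--Kostant filtration}

Let $(V,\rho)\in\Rep(E)$. Define operators $N^{(j)}=N^{(j)}_{w,\alpha}$ on $V$ by the finite expansion
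\[
\rho(n(s))=\sum_{j\in q^{-m}\ZZ}s^{-j}N^{(j)}.
\]

\begin{definition}
Let $\Fil_{w,\alpha}V$ be the space of $f\in V$ such that $\pr_\chi N^{(j)}f=0$ whenever $\langle\chi,\delta\rangle<jr$. For such $f$, put
\[
\spe_{w,\alpha}(f)=\sum_{\langle\chi,\delta\rangle=jr}\pr_\chi N^{(j)}f,
\]
where the sum runs over pairs $(\chi,j)$.
\end{definition}

Suppose that $\rho\in\Rep(P)$, and write $\rho(u_\gamma(x))=\sum_{j\geq0}x^jE_\gamma^{(j)}$. We have $x_0=u_{-w\alpha}(a_0s^{-1})$ and $x_i=u_{w\alpha_i}(a_is^{1/q^i})$ for constants $a_i\in k^\times$. Hence
\[
N^{(j)}=\sum_{j_0-j_1/q-\dots-j_m/q^m=j}a_0^{j_0}\cdots a_m^{j_m}\,E_{-w\alpha}^{(j_0)}E_{w\alpha_1}^{(j_1)}\cdots E_{w\alpha_m}^{(j_m)}.
\]
If moreover $m=0$, we find the classical Brylinski--Kostant filtration:
\[
\Fil_{w,\alpha}V=\bigoplus_\nu\bigl\{f\in V_\nu\bigm|E^{(j)}_{-w\alpha}f=0\text{ for all }j\geq0\text{ with }j>\langle\nu,\delta\rangle\bigr\}.
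\]

\begin{lemma}\label{lem-limit}
Let $f\in V^{A_w}$, and let $\widetilde f\colon G^w\to V$ be the corresponding equivariant map. Then $\widetilde f\circ c_{w,\alpha}\colon\Gm\to V$ is regular at $0$ if and only if $f\in\Fil_{w,\alpha}V$. Its value at $0$ is then $\spe_{w,\alpha}(f)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-curve},
\begin{equation}\label{eq-exp}
\widetilde f(c_{w,\alpha}(t))=\rho\bigl(\delta(t)n(t^r)\bigr)f=\sum_{\chi,j}t^{\langle\chi,\delta\rangle-jr}\pr_\chi N^{(j)}f.
\end{equation}
Since $r\neq0$, the exponents attached to a given $\chi$ are distinct, so no cancellation occurs.
\end{proof}

\subsection{Main result}

\begin{lemma}\label{lem-pole}
Let $D\subset\widetilde G^w$ be an orbit of codimension one containing $\widetilde c_{w,\alpha}(0)$. If $f\in V^{A_w}\cap\Fil_{w,\alpha}V$, then $\widetilde f$ has no pole along $D$.
\end{lemma}

\begin{proof}
The open subset $G^w\cup D$ is smooth, because its singular locus is $E$-stable of codimension at least two. Suppose that $\widetilde f$ has a pole of order $a>0$ along $D$. Then it is an invariant section of $V\otimes\Oc(aD)$ whose restriction to $D$ is nonzero. Since $D$ is an orbit, this restriction vanishes nowhere. So if $h$ is a local equation of $D$ at $\widetilde c_{w,\alpha}(0)$, then $h^a\widetilde f$ is regular and nonzero at that point. Hence $\widetilde f\circ c_{w,\alpha}$ has a pole at $0$, contrary to Lemma \ref{lem-limit}.
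\end{proof}

\begin{theorem}\label{thm-main}
Let $w\in\IW$ and $(V,\rho)\in\Rep(E)$. Evaluation at $\dot w$ gives
\[
H^0(\widetilde\Xc^w,\Vc(\rho))=V^{A_w}\cap\bigcap_{\alpha\in\Delta_w}\Fil_{w,\alpha}V.
\]
One may replace $\Delta_w$ by $\Phi_w$. If $w=1$, one may also replace it by $\Delta\setminus I$.
\end{theorem}

\begin{proof}
If $\widetilde f$ extends to $\widetilde G^w$, then its composite with each $\widetilde c_{w,\alpha}$ is regular. By Lemma \ref{lem-limit}, $f\in\Fil_{w,\alpha}V$ for all $\alpha\in\Phi_w$. Conversely, let $f$ lie in the right-hand side. By Proposition \ref{prop-div} and Lemma \ref{lem-pole}, $\widetilde f$ is regular in codimension one, so it extends by normality.

If $w=1$, the orbits of codimension one in $\widetilde G^1=G$ are the $G^{s_\alpha}$ for $\alpha\in\Delta\setminus I$. Since $c_{1,\alpha}(0)\in G^{s_\alpha}$, these roots suffice.
\end{proof}

\begin{rmk}
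For $w=1$, $\alpha\in\Delta\setminus I$ and $\rho\in\Rep(P)$, the expression \eqref{eq-exp} is the function $F_\alpha(t)$ in the proof of \cite[Theorem 3.4.1]{IK}. Thus $\Fil_{1,\alpha}V$ is the subspace attached to $\alpha$ there, and we recover that theorem.
\end{rmk}

\section{Unions of strata}

\subsection{The boundary of the normalization}

To glue sections, we need the following lemma. It is immediate when $G^w$ admits a Hasse invariant, as in the Hodge-type case (\cite{GK1}). Hasse invariants do not always exist (\cite[\S4.3]{GK2}), so we give a proof. Its first step is the argument of \cite{GK1}.

\begin{lemma}\label{lem-pure}
Every irreducible component of $\widetilde G^w\setminus G^w$ has codimension one.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\lambda=-\sum_{\gamma\in\Phi^P}\gamma\in X^*(L)$. We show that $G^w$ is affine if $q-1>|\langle\lambda,\gamma^\vee\rangle|$ for all $\gamma\in\Phi$. For $\alpha\in\Phi_w$, we have
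\[
\langle\lambda,\delta_{w,\alpha}\rangle=-\sum_{i\geq0}q^{-i-1}\langle\lambda,\sigma^{-1}\alpha_i^\vee\rangle.
\]
The pairings on the right vanish for $i<m$. The one for $i=m$ is a negative integer, since $\sigma^{-1}\alpha_m\in\Phi^P$. By the assumption on $q$, we get $\langle\lambda,\delta_{w,\alpha}\rangle>0$.

By Lemma \ref{lem-cell}(2), a positive multiple of $\lambda$ is trivial on $A_w$. Theorem \ref{thm-main} and \eqref{eq-exp} give a function $h$ on $\widetilde G^w$ which is invertible on $G^w$ and vanishes at all $\widetilde c_{w,\alpha}(0)$. Being a unit on $C_w$, the function $h\circ\pi$ on $\overline C_w$ is an eigenfunction of $B'\times B^+$. So it vanishes on every $C_{ws_\alpha}$ with $\alpha\in\Phi_w$, hence on $\overline C_w\setminus C_w$. Therefore $G^w$ is the nonvanishing locus of $h$ in the affine variety $\widetilde G^w$.

\emph{Step 2.} Replace $\varphi$ by $\varphi^a$, where $a\equiv1$ modulo the order of $\sigma$. This changes $q$, $E$ and the orbits, but not $\sigma$, $P$, $Q$ or the cells. We claim that for $v\in W$ and $x\in\IW$, the relation $C_v\cap G^x\neq\emptyset$ does not depend on $a$. Indeed $E=\bigcup_{u\in W_I}E'\dot uE'$ and $E'\cdot\dot x=C_x$. Hence $C_v$ meets $G^x$ if and only if it meets $\dot uC_x\varphi(\dot u)^{-1}$ for some $u\in W_I$. This last set depends only on $u$, $\sigma(u)$ and $x$.

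\emph{Step 3.} Let $O$ be the dense orbit in a component of $\widetilde G^w\setminus G^w$, and let $G^x$ be its image in $G$. We must show that $\ell(x)\leq\ell(w)+1$. Consider the closed cells $\overline C_v\subset\overline C_w\setminus C_w$. Let $K_1$ be the union of those whose image under $\pi$ meets $O$, and $K_2$ the union of the others. For a cell of the first kind, $\pi(E\times^{E'}\overline C_v)$ is an irreducible closed subset of $\widetilde G^w\setminus G^w$ containing $O$, so it equals $\overline O$. The only orbit in $\overline O$ above $G^x$ is $O$. Therefore:
\begin{enumerate}
\item[(a)] $K_1$ meets $G^x$, and meets no $G^y$ with $\ell(y)<\ell(x)$;
\item[(b)] $K_1\cap K_2$ does not meet $G^x$.
\end{enumerate}
Keep $K_1$ and $K_2$ fixed. By Step 2, properties (a) and (b) persist when we take $a$ large. So by Step 1, we may assume that $G^w$ is affine.

Let $Z_w\to Z'\to\overline{G^w}$ be the Stein factorization, and let $K'_i\subset Z'$ be the image of $E\times^{E'}K_i$. The preimage of $G^w$ in $Z'$ is affine, so its complement has pure codimension one. This complement is $K'_1\cup K'_2$.

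Let $z\in Z'$ be the image of a point of $K_1\cap G^x$. Its fiber in $Z_w$ is connected, and is covered by the closed sets $E\times^{E'}K_i$. By (b), their traces on the fiber are disjoint. Hence $z\notin K'_2$, and so $\dim K'_1=\dim G^w-1$. Since $Z'$ is finite over $\overline{G^w}$, (a) gives $\dim K'_1\leq\dim G^x$. The lemma follows.
\end{proof}

\subsection{Gluing of sections}

Let $Y=\bigcup_{w\in\Gamma}G^w$ be locally closed in $G$, and put $\Yc=[E\backslash Y]$. Recall the seminormalization $Y^{\sn}$ (\cite{Tr}). Its functions are the functions on the normalization whose values above each scheme-theoretic point $y\in Y$ come from a single element of the residue field of $y$. Put $\Yc^{\sn}=[E\backslash Y^{\sn}]$.

The map $Y^{\sn}\to Y$ is finite and bijective, with trivial residue field extensions. Since orbits are smooth, the reduced preimage of an orbit maps isomorphically onto it. Hence a section of $\Vc(\rho)$ on $\Yc^{\sn}$ is the same as an equivariant map $Y(k)\to V$ which is regular on each orbit and whose pullback to the normalization of $Y$ is regular.

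\begin{theorem}\label{thm-glue}
Let $(V,\rho)\in\Rep(E)$. Evaluation at the points $\dot w$ identifies $H^0(\Yc^{\sn},\Vc(\rho))$ with the space of $(f_w)\in\prod_{w\in\Gamma}V^{A_w}$ satisfying
\begin{equation}\label{eq-glue}
f_w\in\Fil_{w,\alpha}V\quad\text{and}\quad\spe_{w,\alpha}(f_w)=\rho(e_{w,\alpha})f_{w_\alpha}
\end{equation}
for all $w\in\Gamma$ and $\alpha\in\Delta_w$ with $w_\alpha\in\Gamma$.
\end{theorem}

\begin{proof}
By \eqref{eq-orbit}, a family $(f_w)$ amounts to an equivariant map $f\colon Y(k)\to V$ which is regular on each orbit. If $w,w_\alpha\in\Gamma$, then $c_{w,\alpha}$ lifts to $Y^{\sn}$: it does so over $\Gm$, and $Y^{\sn}\to Y$ is finite. Thus \eqref{eq-glue} is necessary, by Lemma \ref{lem-limit}.

Conversely, assume \eqref{eq-glue}. For $w\in\Gamma$, put $Y_w=Y\cap\overline{G^w}$. Its normalization $\nu\colon\widetilde Y_w\to Y_w$ is open in $\widetilde G^w$. We show by descending induction on $\ell(w)$ that $f\circ\nu$ is regular. Since $\nu$ is finite and surjective, this implies that the graph of $f$ over $Y_w$ is closed.

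Let $D\subset\widetilde Y_w$ be an orbit of codimension one, and choose $\alpha\in\Delta_w$ as in Proposition \ref{prop-div}. Then $w_\alpha\in\Gamma$, so $f|_{G^w}$ has no pole along $D$ by Lemma \ref{lem-pole}. As this holds for all $D$, the map $f|_{G^w}$ extends to a regular map $F\colon\widetilde Y_w\to V$. With $D$ and $\alpha$ as before,
\[
F(\widetilde c_{w,\alpha}(0))=\spe_{w,\alpha}(f_w)=\rho(e_{w,\alpha})f_{w_\alpha}=f(c_{w,\alpha}(0)).
\]
By equivariance, $(\nu,F)$ maps $D$ into the graph of $f$ over $Y_{w_\alpha}$. That graph is closed by induction, so $F=f\circ\nu$ on the closure of $D$. By Lemma \ref{lem-pure}, these closures cover $\widetilde Y_w\setminus G^w$. This completes the induction. The irreducible components of $Y$ are among the $Y_w$, so $f$ is a section on $\Yc^{\sn}$.
\end{proof}

\subsection{Perfection}

The following extends \cite[Corollary 3.5.1]{IK} to all locally closed substacks.

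\begin{corollary}
The sections of $\Vc(\rho)$ on the perfection of $\Yc$ are the families $(f_w)\in\prod_{w\in\Gamma}V^{A_w(k)}$ satisfying \eqref{eq-glue}.
\end{corollary}

\begin{proof}
Choose a basis of $V$. Let a superscript $[q^n]$ denote raising coordinates or matrix entries to the power $q^n$. Since $Y$ and $Y^{\sn}$ have the same perfection, a section is a map $f\colon Y(k)\to V$ such that $f^{[q^n]}\in H^0(\Yc^{\sn},\Vc(\rho^{[q^n]}))$ for $n\gg0$. Conditions \eqref{eq-glue} say that $\rho(\delta(t)n(t^r))f_w$ has no negative powers of $t$ and has a prescribed constant term. They are unaffected by the operation $[q^n]$. Finally, $f_w^{[q^n]}$ is fixed by $A_w$ for $n\gg0$ if and only if $f_w$ is fixed by $A_w(k)$.
\end{proof}

\section{Higher cohomology}

Since $G$ is affine, we have $H^i(\GZip^\mu,\Vc(\rho))=H^i(E,k[G]\otimes V)$. These groups are therefore the derived functors, on rational $E$-modules, of the functor described in Theorem \ref{thm-main} for $w=1$.

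\subsection{The grading}\label{sec-grading}

The elements $(1,(\sigma\mu)(z))$ for $z\in\Gm$ normalize $E$ in $P\times Q$. We obtain an action of $\widehat E=E\rtimes\Gm$ on $G$. A representation of $P$ extends to $\widehat E$, with $\Gm$ acting trivially. For $w\in\IW$, put $\eta_w=(1-qw\sigma)^{-1}(w\sigma\mu)$, so that
\begin{equation}\label{eq-eta}
\langle\gamma,\eta_w\rangle=-\sum_{i\geq0}q^{-i-1}\langle(w\sigma)^i\gamma,\mu\rangle\qquad(\gamma\in\Phi).
\end{equation}
We treat $\eta_w$ as an integral cocharacter. This amounts to replacing $\Gm$ by a finite cover, which only rescales the weights. The cocharacter $\widehat\eta_w(z)=(\eta_w(z),z)$ of $\widehat E$ acts on $G$ by
\[
g\dot w\longmapsto\eta_w(z)\,g\,\eta_w(z)^{-1}\dot w.
\]
In particular it fixes $\dot w$, so every $E$-orbit is stable under $\widehat E$. Hence, for $\rho\in\Rep(P)$, the group $\widehat E/E=\Gm$ acts on cohomology, and we get a grading
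\[
H^i(\Yc,\Vc(\rho))=\bigoplus_{n\in\ZZ}H^i(\Yc,\Vc(\rho))_n.
\]
On $\Xc^w$, cohomology is that of the group $A_w$, and the grading is induced by $\widehat\eta_w$. Let $\mathfrak n_w$ be the normal space to $G^w$ in $G$ at $\dot w$, graded by $\widehat\eta_w$.

We call a graded vector space $R$ \emph{upper finite} if $\bigoplus_{n\geq n_0}R_n$ is finite-dimensional for every $n_0$. This property is stable under subquotients, extensions and tensor products.

\subsection{Degree one}

\begin{lemma}\label{lem-normal}
For $\alpha\in\Delta\setminus I$, the line $\mathfrak n_{s_\alpha}$ has negative weight.
\end{lemma}

\begin{proof}
We may take $\dot s_\alpha=c_{1,\alpha}(0)$. The curve $c_{1,\alpha}(t)=u_\alpha(-t)\dot s_\alpha$ is stable under $\widehat\eta_{s_\alpha}$. It meets the divisor $G^{s_\alpha}$ at $t=0$, with some multiplicity $a\geq1$. Hence $\mathfrak n_{s_\alpha}$ has weight $a\langle\alpha,\eta_{s_\alpha}\rangle$.

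Put $\theta=s_\alpha\sigma$. The only positive root that $\theta$ makes negative is $\sigma^{-1}\alpha$, which it sends to $-\alpha$. The periodic sequence $(\theta^i\alpha)_{i\geq0}$ contains the negative root $\theta^{-1}\alpha$. So its first negative term is $\theta^h\alpha=-\alpha$ for some $h\geq1$. By \eqref{eq-eta},
\[
\langle\alpha,\eta_{s_\alpha}\rangle=-\frac1{1+q^{-h}}\sum_{i=0}^{h-1}q^{-i-1}\langle\theta^i\alpha,\mu\rangle<0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-H1}
For every vector bundle $\Fc$ on $\GZip^\mu$, the space $H^1(\GZip^\mu,\Fc)$ is finite-dimensional.
\end{theorem}

\begin{proof}
The $k[G]$-module corresponding to $\Fc^\vee$ is generated by a finite-dimensional $E$-submodule. Dualizing gives an exact sequence of vector bundles $0\to\Fc\to\Vc(\rho)\to\Fc'\to0$. The space $H^0(\GZip^\mu,\Fc')$ is finite-dimensional, since $E$ has a dense orbit. So we may assume that $\Fc=\Vc(\rho)$, and then that $\rho$ is irreducible. Thus $\rho$ factors through $L$.

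The group $E$ depends only on $I$, so we may also take $\mu=\sum_{\gamma\in\Phi^P}\gamma^\vee$. It acts on $V$ with a single weight $n_V$. We show that $H^1(\GZip^\mu,\Fc)$ is upper finite, and that it vanishes in weights $n\ll0$.

Let $\Xc'$ be the union of the strata of codimension at most one. Its complement has codimension at least two in a smooth stack, so $H^1(\GZip^\mu,\Fc)$ injects into $H^1(\Xc',\Fc)$. There is an exact sequence
\[
\bigoplus_{\alpha\in\Delta\setminus I}H^0\bigl(\Xc',\Fc(\infty\Xc^{s_\alpha})/\Fc\bigr)\longrightarrow H^1(\Xc',\Fc)\longrightarrow H^1(A_1,V).
\]
The last term is finite-dimensional, because $A_1$ is finite. Filter the summand of index $\alpha$ by the order of the pole. The successive quotients embed into $V\otimes\mathfrak n_{s_\alpha}^{\otimes a}$ for $a\geq1$. By Lemma \ref{lem-normal}, the first term is upper finite. Hence so is $H^1(\GZip^\mu,\Fc)$.

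For any $G$-module $R$, the weights of $\mu$ on $R^{U_P}$ are nonpositive. Indeed, a nonzero weight space is an $L$-module, so it contains a $B$-eigenvector. The $T$-weight of that vector is antidominant, and $\mu$ is a sum of positive coroots. Likewise, the weights of $\sigma\mu$ on $R^{U_Q}$ are nonnegative. Now consider the inflation-restriction sequence for $E/U_Q=P$:
\[
H^1\bigl(P,k[G]^{U_Q}\otimes V\bigr)\longrightarrow H^1\bigl(E,k[G]\otimes V\bigr)\longrightarrow\bigl(H^1(U_Q,k[G])\otimes V\bigr)^P.
\]
As $\Gm$ acts trivially on $E/U_Q$, the first term vanishes in weights $n<0$. The space $R=H^1(U_Q,k[G])_n$ is a $G\times M$-module, on which $\mu(z)\in P$ acts through $(\mu(z),(\sigma\mu)(z)^q)$. So the weights of $\mu$ on $R^{U_P}\otimes V$ are at most $qn+n_V$. Hence the last term vanishes in weight $n$ when $qn+n_V<0$.
\end{proof}

\subsection{Degrees at least two}

For an affine algebraic group $H$, let $\Fr$ be the ring endomorphism of $H^*(H,k)$ which raises cochains to the $p$-th power. Let $\partial$ be the Bockstein operator attached to Witt vectors of length two. Both commute with restriction, and $\partial(\xi\xi')=\partial(\xi)\Fr(\xi')-\Fr(\xi)\partial(\xi')$ for classes of degree one.

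We use the cohomology of a vector group with coordinates $t_j$ (\cite[Theorem 4.1]{CPSK}, \cite[I.4.27]{Ja}). Let $\xi_{j,n}\in H^1$ be the class of $t_j^{p^n}$, for $n\geq0$. If $p$ is odd, the cohomology ring is the free graded-commutative algebra on the $\xi_{j,n}$ and $\partial\xi_{j,n}$. If $p=2$, it is the polynomial algebra on the $\xi_{j,n}$, and $\partial\xi_{j,n}=\xi_{j,n}^2$. In both cases, $\Fr$ raises the index $n$ by one.

\begin{theorem}\label{thm-inf}
If $\mu$ is not central, then $H^i(\GZip^\mu,\Oc)$ is infinite-dimensional for all $i\geq2$.
\end{theorem}

\begin{proof}
\emph{Step 1: a class in $H^2(E,k)$.} Let $S$ be the dual of a simple $L$-submodule of $\Hom(U_P,\Ga)\neq0$. We get a nonzero $L$-equivariant homomorphism $a\colon U_P\to S$. Since $\mu$ acts on $S$ by scalars, we have $a(u_{-\gamma}(x))=x^{h_\gamma}\mathbf v_\gamma$ for $\gamma\in\Phi^P$, where $h_\gamma$ is a power of $p$ and $\mathbf v_\gamma\in S_{-h_\gamma\gamma}$.

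Choose $\alpha$ with $\mathbf v_\alpha\neq0$, put $h=h_\alpha$, and let $G_0$ be the almost simple factor of $G$ containing $U_\alpha$. By simplicity, $S$ is spanned by $a(U_P\cap G_0)$. So $S_{-h\alpha}=k\mathbf v_\alpha$, and the almost simple factors of $G$ contained in $L$ act trivially on $S$.

A Chevalley involution exchanges $U_P$ and $U_P^+$, and twists $S$ into its dual. Composing it with $a$ gives an $L$-equivariant homomorphism $a^+\colon U_P^+\to S^*$. We have $a^+(u_\alpha(x))=x^h\mathbf v'$, where $\mathbf v'$ is nonzero of weight $h\alpha$. Hence $\langle\mathbf v_\alpha,\mathbf v'\rangle\neq0$.

Choose dual bases and raise coordinates to the $q$-th power. We have $(a^+)^{[q]}=b\circ\varphi$ for a homomorphism $b\colon U_Q\to(S^*)^{[q]}$. The maps $a^{[q]}$ and $b$ are equivariant for $L\subset E$. They therefore define $1$-cocycles on $E=(U_P\times U_Q)\rtimes L$, with values in dual representations. Let $\kappa\in H^2(E,k)$ be their cup product.

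\emph{Step 2: restriction to a stabilizer.} Let $G_j=\varphi^j(G_0)$, for $j\in\ZZ/d$, be the distinct Frobenius translates of $G_0$. Put $J=\{j\mid G_j\not\subset L\}$, so that $0\in J$. Choose a root $\beta_j$ of $G_j$ conjugate to $\sigma^j\alpha$ under $W$, with $\beta_0=\alpha$ and $\beta_j\in\Phi^P$ for $j\in J$. For $j\neq0$, the highest root of the required length will do. Choose $v\in W$ such that $v\sigma\beta_{j-1}=-\beta_j$ for $j\in J$, and $v\sigma\beta_{j-1}=\beta_j$ for $j\notin J$.

Given $y_j\in U_{\sigma\beta_j}$ for all $j$, put $x_j=\dot vy_{j-1}\dot v^{-1}$. The pair $(\prod x_j,\prod y_j)$ fixes $\dot v$. It lies in $E$ if and only if $y_j=\varphi(x_j)$ for all $j\notin J$. Such pairs form a subgroup $\Omega\simeq\Ga^J$ of $E$, whose coordinates $t_j$ are those of the $y_j$ with $j\in J$. It acts trivially on $S$.

The coordinate of $x_0\in U_{-\alpha}$ is a nonzero multiple of $t_j^{q^e}$, for some $j\in J$ and $e\geq0$. Hence $\kappa|_\Omega$ is a nonzero multiple of $\xi\xi'$, where $\xi$ and $\xi'$ are the classes of the distinct monomials $t_j^{hq^{e+1}}$ and $t_0^h$. By the description of $H^*(\Omega,k)$, both $\kappa|_\Omega$ and $\partial\kappa|_\Omega$ are nonzero.

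\emph{Step 3.} The image of $H^*(E,k)\to H^*(\Omega,k)$ is thus an $\Fr$-stable subalgebra which is nonzero in degrees $2$ and $3$. If $\zeta,\zeta'$ are nonzero classes on $\Omega$, then $\zeta\Fr^n(\zeta')\neq0$ for $n\gg0$, since the two factors involve disjoint sets of generators. So the image contains a nonzero class in each degree $i\geq2$. The iterates of this class under $\Fr$ span an infinite-dimensional space. Finally, $\Omega$ fixes $\dot v$, so the restriction map factors through $H^i(E,k[G])=H^i(\GZip^\mu,\Oc)$.
\end{proof}

\subsection{Finiteness of the graded pieces}

Assume now that $\langle\gamma,\mu\rangle\leq q-1$ for all $\gamma\in\Phi$.

\begin{lemma}\label{lem-weights}
For every $w\in\IW$, the weights on $\mathfrak n_w$ are negative and $k[A_w^\circ]$ is upper finite.
\end{lemma}

\begin{proof}
Let $\gamma\in\Phi^P$. The pairings in \eqref{eq-eta} form a periodic sequence of integers which are at least $1-q$, and the first one is positive. Hence $\langle\gamma,\eta_w\rangle<0$. Since $d\varphi=0$, the tangent space to $G^w$ at $\dot w$ contains $\Lie(P)\dot w$. So $\mathfrak n_w$ is a quotient of $\Lie(G)/\Lie(P)$, which proves the first assertion.

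Put $H=(A_w^\circ)_{\mathrm{red}}$. By Lemma \ref{lem-cell}(2), the first projection embeds $H$ in $U_L^+U_P$, and $\widehat\eta_w$ acts on it through conjugation by $\eta_w$. Let $H'\subset H$ be the subgroup of $x$ such that $\eta_w(z)x\eta_w(z)^{-1}$ has a limit as $z\to\infty$. It is smooth, and its Lie algebra is the part of $\Lie(H)$ of nonpositive weight (\cite[Proposition 2.1.8]{CGP}). The weights on $U_P$ are positive, so $H'\subset U_L^+$.

Every $x\in H'(k)$ is then a fixed point of the endomorphism $\tau(x)=\varphi^{-1}\bigl(\overline{\dot w^{-1}x\dot w}\bigr)$ of $U_L^+(k)$. Put $\theta=w\sigma$. The map $\tau$ sends $U_\gamma(k)$ onto $U_{\theta^{-1}\gamma}(k)$ if $\theta^{-1}\gamma\in\Phi_L$, and kills it otherwise. Iterating, we see that $x$ lies in the group generated by those $U_\gamma$ for which the whole $\theta$-orbit of $\gamma$ is in $\Phi_L^+$. Then $\dot w^{-1}x\dot w\in M$, so $x=\dot w\varphi(x)\dot w^{-1}$. This equation has finitely many solutions in $G(k)$. Hence $H'$ is finite, and all weights on $\Lie(H)$ are positive.

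Thus $\Sym(\Lie(H)^*)$ is upper finite. Filtering by the order of vanishing at $1$, we see that $k[H]$ is upper finite. Finally, the powers of the nilradical give a finite filtration of $k[A_w^\circ]$ whose quotients are finitely generated graded $k[H]$-modules.
\end{proof}

\begin{theorem}\label{thm-graded}
Assume that $\langle\gamma,\mu\rangle\leq q-1$ for all $\gamma\in\Phi$. For every reduced locally closed $\Yc\subset\GZip^\mu$, every $\rho\in\Rep(P)$ and every $i$, the space $H^i(\Yc,\Vc(\rho))$ is upper finite.
\end{theorem}

\begin{proof}
Let $G^w$ be an orbit which is closed in $Y$. By induction on the number of orbits, it suffices to treat cohomology with support in $\Xc^w$. Choose an $E$-stable open subset of $G$ in which $Y$ is closed. On this subset, let $\Fc$ be the pushforward of $\Oc_Y\otimes V$, and let $\Ic$ be the ideal of $G^w$.

Local cohomology is the colimit of the complexes $R\mathcal Hom(\Oc/\Ic^j,\Fc)$. Since $\Ic^j/\Ic^{j+1}$ is locally free on $G^w$, we have
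\[
\mathcal Ext^b(\Ic^j/\Ic^{j+1},\Fc)=(\Ic^j/\Ic^{j+1})^\vee\otimes\mathcal Ext^b(\Oc/\Ic,\Fc).
\]
Let $F^b$ be the fiber of the last factor at $\dot w$, and put $R^b=\bigoplus_{j\geq0}(\Sym^j\mathfrak n_w^*)^*\otimes F^b$. The long exact sequences and the local-to-global spectral sequence give
\[
\dim H^i_{\Xc^w}(\Yc,\Vc(\rho))_n\leq\sum_{a+b=i}\dim H^a(A_w,R^b)_n.
\]
By Lemma \ref{lem-weights}, $R^b$ is upper finite, and so are the terms $R^b\otimes k[A_w^\circ]^{\otimes a}$ of the Hochschild complex of $A_w^\circ$. The finite group $\pi_0(A_w)$ commutes with $\Gm$. By the Hochschild--Serre spectral sequence, $H^a(A_w,R^b)$ is upper finite.
\end{proof}

\section{Examples}

\subsection{The non-ordinary locus for $\mathrm U(2,1)$}\label{sec-U21}

We show that Theorem \ref{thm-glue} fails with $\Yc$ in place of $\Yc^{\sn}$. We use the setting of \cite[\S6.3]{IK}. Thus $G_k=\mathrm{GL}_3$, $\mu=(1,1,0)$, $\sigma(a,b,c)=(-c,-b,-a)$ and $L=\mathrm{GL}_2\times\Gm$. For a matrix $(x_{ij})$, put
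\[
\mathbf x=\begin{pmatrix}x_{11}\\x_{21}\end{pmatrix},\qquad
\mathbf d=\begin{pmatrix}x_{11}x_{23}-x_{21}x_{13}\\x_{11}x_{22}-x_{21}x_{12}\end{pmatrix}.
\]
An element of $E$ with image $(A,g)\in L$ sends $\mathbf x$ to $g^qA\mathbf x$, and $\mathbf d$ to $g^q\det(A)A^{[q]}\mathbf d$. By \cite[Lemma 6.3.1]{IK}, the complement $Y$ of the open orbit is given by $\det(\mathbf x^{[q]},\mathbf d)=0$. It consists of the closed orbit $\{\mathbf x=0\}$ and the orbit $G^w$, where $w=s_{e_2-e_3}$.

On $G^w$ we have $\mathbf d\neq0$, so $\mathbf x^{[q]}=f\,\mathbf d$ for a regular function $f$. It is a section of the line bundle attached to $\lambda=(-1,-1,q^2-q)$. The set $\Phi_w$ consists of the single root $\alpha=e_1-e_2$, and
\[
\delta_{w,\alpha}=\frac{(1,-q,q-1)}{q^2-q+1},\qquad\langle\lambda,\delta_{w,\alpha}\rangle=q-1>0.
\]
By Theorem \ref{thm-glue}, the extension of $f$ by zero is a section on $\Yc^{\sn}$.

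However, $f$ is not regular on $Y$. The plane of matrices
\[
\begin{pmatrix}u&1&0\\v&0&1\\1&0&0\end{pmatrix}
\]
meets $Y$ in the $q+1$ distinct lines $uv(u^{q-1}+v^{q-1})=0$. We have $f=-v^{q-1}$ on the line $u=0$, and $f=u^{q-1}$ on the other $q$ lines. Suppose that $f$ is the restriction of a polynomial in $u,v$. We may take it homogeneous of degree $q-1$. It agrees with $u^{q-1}$ on $q$ lines, so it equals $u^{q-1}$. This contradicts the value of $f$ on $u=0$.

\subsection{The first cohomology for $\mathrm{SL}_2$}\label{sec-SL2}

Let $G=\mathrm{SL}_2$ and $\mu(z)=\mathrm{diag}(z,z^{-1})$. Let $\omega$ be the line bundle attached to the character $\mathrm{diag}(a,a^{-1})\mapsto a^{-1}$. The first column $(x,y)$ identifies $G/U_Q$ with $\mathbb A^2\setminus\{0\}$. The group $U_P$ acts by $y\mapsto y+cx$, and $x$, $y$ have the weights of $\omega^{q-1}$, $\omega^{q+1}$.

The open stratum is $\{x\neq0\}$, and $A_1=\FF_q^\times$ has no higher cohomology. Hence $H^1(\GZip^\mu,\omega^l)$ is the space of invariant polar parts along $x=0$, modulo powers of $x$. The polar parts $y^jx^{-i}$ of the weight of $\omega^l$ have distinct degrees $j-i$, so invariance under $U_P$ can be tested on each of them. For $j\neq0$, it holds exactly when $i\leq p^{v_p(j)}$. We conclude that $H^1(\GZip^\mu,\omega^l)$ has a basis indexed by the pairs $(i,j)\in\ZZ^2$ such that
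\[
j\neq0,\qquad1\leq i\leq p^{v_p(j)},\qquad(q+1)j-(q-1)i=l.
\]
These conditions force $2|j|\leq|l|$, in accordance with Theorem \ref{thm-H1}.

\end{document}
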